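\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{A short proof of convergence for self-attracting diffusions on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Gauthier's theorem that the self-attracting diffusion
$$dX_t=\sigma\, dW_t(X_t)-a\int_0^t\nabla_{\mathbb{S}^n}V_{X_s}(X_t)\,ds\,dt,\qquad V_y(x)=\langle x,y\rangle,\quad \sigma>0,\quad a<0,$$
converges almost surely on the unit sphere $\mathbb{S}^n$. The proof uses only It\^o's formula and the fact that a non-negative local supermartingale has bounded paths. It gives the rate $O(\sqrt{\log t/t})$ in every dimension, and this order is optimal. The real-valued diffusion with sine interaction is obtained as a special case.
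\end{abstract}

\textit{keywords:} self-interacting diffusions, reinforced process, supermartingale, rate of convergence.

MSC 60K35, 60G17, 60J60

\section{Introduction}

Let $\mathbb{S}^n$, $n\geqslant 1$, be the unit sphere of $\mathbb{R}^{n+1}$, and denote by $\langle\cdot,\cdot\rangle$ and $\Vert\cdot\Vert$ the Euclidean scalar product and norm. We study the long time behaviour of the stochastic differential equation (SDE)
\begin{equation}\label{sphere}
dX_t=\sigma\, dW_t(X_t)-a\int_0^t\nabla_{\mathbb{S}^n}V_{X_s}(X_t)\,ds\,dt,\qquad X_0=x\in\mathbb{S}^n.
\end{equation}
Here $\sigma>0$, $V_y(x)=\langle x,y\rangle$, and $dW_t(X_t)$ is the noise that drives Brownian motion on $\mathbb{S}^n$. For $n=1$, the equation can be written in terms of an angle and a real Brownian motion $W$:
\begin{equation}\label{circle}
d\vartheta_t=\sigma\, dW_t+a\int_0^t\sin(\vartheta_t-\vartheta_s)\,ds\,dt,\qquad \vartheta_0=0.
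\end{equation}
When $a>0$ the particle is pushed away from its past positions, and its law on the circle becomes uniform (Bena\"im and Gauthier \cite{BG}). When $a<0$ it is pulled towards them, and Gauthier \cite{G} proved that it converges. We reprove this in the following form.

\begin{theorem}\label{thmCircle}
Let $a<0$. There is a real random variable $\vartheta_\infty$ such that, almost surely, $\vert\vartheta_t-\vartheta_\infty\vert=O(\sqrt{\log t/t})$ as $t\to\infty$.
\end{theorem}

The first convergence results for self-attracting diffusions are due to Cranston and Le Jan \cite{CLJ}, for linear and for constant attraction on the line. Raimond \cite{R97} treated constant attraction in higher dimension. Herrmann and Roynette \cite{HR} considered more general monotone interactions, for which Herrmann and Scheutzow \cite{HS} obtained rates. On the sphere, Bena\"im, Ledoux and Raimond \cite{BLR} studied the model whose drift is divided by $t$, and Raimond \cite{R09} allowed an additional logarithmic weight. These last two works describe the occupation measure rather than the position.

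Theorem \ref{thmCircle} comes from the case $n=1$ of the main theorem.

\begin{theorem}\label{thmSphere}
Let $n\geqslant 1$, $\sigma>0$ and $a<0$. There is a random variable $X_\infty\in\mathbb{S}^n$ such that, almost surely,
$$\Vert X_t-X_\infty\Vert=O\Big(\sqrt{\frac{\log t}{t}}\Big)\qquad\text{as }t\to\infty.$$
\end{theorem}

This contains Theorem 5 of \cite{G}, where the rate is $O(t^{-1/2}\log^{\gamma/2}t)$ with $\gamma>1$. (Our references to \cite{G} are to the preprint.) We know of no earlier proof other than Gauthier's, which is also the one reported in the overview \cite[Section 1.1]{HoR}. It studies the angle between $X_t$ and $U_t=\int_0^tX_s\,ds$. Convergence of this angle is obtained from a time change, a comparison theorem for SDEs applied between successive stopping times, and the asymptotic pseudotrajectories of Bena\"im and Hirsch \cite{BH}. The rate then requires a second time change, auxiliary diffusions and a quantitative shadowing estimate.

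We replace all of these steps by one application of It\^o's formula, to the exponential of
$$D_t=\Vert U_t\Vert-\langle U_t,X_t\rangle .$$
It shows that $D_t=O(\log t)$, with no prior information on the growth of $U_t$ or on the position of $X_t$. This estimate, Lemma \ref{lemD}, is the new ingredient.

The rest is borrowed. The variable $U$ comes from \cite{BG,G}. The lower bound on $\Vert U_t\Vert$ in Lemma \ref{lemR}, the exponential martingale behind it, and the idea of concluding by integrating the velocity of $U_t/\Vert U_t\Vert$ are from \cite{G}; we give complete proofs. Two classical devices enter Lemma \ref{lemD}: exponentiating a Lyapunov function to get a logarithmic pathwise bound (see for instance \cite{Xie}), and compensating an integrable drift by its tail, as in Robbins and Siegmund \cite{RS}.

\subsection{Reformulation of the problem}

Let $P(x)u=u-\langle x,u\rangle x$ be the orthogonal projection onto the tangent space at $x\in\mathbb{S}^n$, so that $\nabla_{\mathbb{S}^n}V_y(x)=P(x)y$. The noise in (\ref{sphere}) is the Stratonovich differential $P(X_t)\circ dB_t$, where $B$ is a Brownian motion in $\mathbb{R}^{n+1}$ (see \cite[Example 3.3.2]{Hsu}). Its It\^o form is $P(X_t)dB_t-\frac n2X_tdt$.

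Replacing $X_t$ by $X_{t/\sigma^2}$ changes the parameters $(\sigma,a)$ into $(1,-b)$, with $b=-a/\sigma^4>0$, and does not affect the statements. We may therefore work with
\begin{equation}\label{system}
\left\{
\begin{array}{l}
dX_t=P(X_t)\,dB_t+\big(bP(X_t)U_t-\frac n2X_t\big)dt,\medskip\\
dU_t=X_t\,dt,
\end{array}
\right.
\qquad (X_0,U_0)=(x,0).
\end{equation}
The coefficients are smooth on $\mathbb{S}^n\times\mathbb{R}^{n+1}$ and $\Vert U_t\Vert\leqslant t$, so there is a unique strong solution, defined for all time. Set
$$R_t=\Vert U_t\Vert,\qquad S_t=\langle U_t,X_t\rangle,\qquad Q_t=\Vert P(X_t)U_t\Vert^2=R_t^2-S_t^2 .$$
Note that $\vert S_t\vert\leqslant R_t\leqslant t$. In particular $D_t=R_t-S_t\geqslant 0$.

\begin{lemma}\label{lemIto}
We have $d(R_t^2)=2S_t\,dt$ and
\begin{equation}\label{dS}
dS_t=\Big(1-\frac n2S_t+bQ_t\Big)dt+dM_t,
\end{equation}
where $M_t=\int_0^t\langle P(X_s)U_s,dB_s\rangle$ has quadratic variation $[M]_t=\int_0^tQ_s\,ds$.
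\end{lemma}

\begin{proof}
The process $U$ is $C^1$ with derivative $X$. This gives the first identity, and also $dS_t=dt+\langle U_t,dX_t\rangle$. Substitute (\ref{system}) and use $\langle U_t,P(X_t)U_t\rangle=Q_t$.
\end{proof}

Section \ref{guide} deduces both theorems from two estimates, which are proved in Section \ref{proofs}. The appendix, which these proofs do not use, shows that the rate is optimal.

\section{Guideline of the proof of Theorem \ref{thmSphere}}\label{guide}

The two estimates say that $R_t$ grows at least like $\sqrt t$, while $D_t$ grows at most logarithmically.

\begin{lemma}\label{lemR}
Almost surely, $\liminf_{t\to\infty}R_t/\sqrt t\geqslant 2/\sqrt n$.
\end{lemma}

\begin{lemma}\label{lemD}
Almost surely, $bD_t\leqslant 3\log(1+t)+O(1)$ as $t\to\infty$.
\end{lemma}

Given these, the argument is deterministic.
\medskip

\begin{proof}[Proof of Theorem \ref{thmSphere}]
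Fix a path for which both lemmas hold. For large $t$ we have $R_t>0$, and
$$\dot R_t=\frac{S_t}{R_t}=1-\frac{D_t}{R_t}\longrightarrow 1 .$$
Hence $R_t\sim t$. The unit vector $Y_t=U_t/R_t$ therefore satisfies
\begin{equation}\label{XY}
\Vert X_t-Y_t\Vert^2=2-\frac{2S_t}{R_t}=\frac{2D_t}{R_t}=O\Big(\frac{\log t}{t}\Big).
\end{equation}
Moreover $\dot Y_t=P(Y_t)X_t/R_t=P(Y_t)(X_t-Y_t)/R_t$, so that
$$\Vert\dot Y_t\Vert\leqslant\frac{\Vert X_t-Y_t\Vert}{R_t}=O\big(t^{-3/2}\sqrt{\log t}\big).$$
This is integrable at infinity. Thus $Y_t$ has a limit $X_\infty\in\mathbb{S}^n$, and
$$\Vert Y_t-X_\infty\Vert\leqslant\int_t^\infty\Vert\dot Y_s\Vert\,ds=O\Big(\sqrt{\frac{\log t}{t}}\Big).$$
Together with (\ref{XY}), this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCircle}]
Put $X_t=(\cos\vartheta_t,\sin\vartheta_t)$ and $X_t^\perp=(-\sin\vartheta_t,\cos\vartheta_t)$. Since $\sin(\vartheta_t-\vartheta_s)=-\langle X_t^\perp,X_s\rangle$, It\^o's formula gives
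$$dX_t=\sigma X_t^\perp dW_t-\Big(aP(X_t)U_t+\frac{\sigma^2}{2}X_t\Big)dt .$$
Take a real Brownian motion $W'$ independent of $W$. By L\'evy's characterization, $dB_t=X_t^\perp dW_t+X_t\,dW'_t$ defines a planar Brownian motion, and $X_t^\perp dW_t=P(X_t)dB_t$. So $X$ solves (\ref{sphere}) with $n=1$, and Theorem \ref{thmSphere} applies.

Eventually $X_t$ stays in the open half-circle centred at $X_\infty$. Being continuous, $\vartheta_t$ then stays in one interval of length $\pi$ that lifts this half-circle. If $\vartheta_\infty$ is the midpoint of that interval, then $\vert\vartheta_t-\vartheta_\infty\vert\leqslant\frac\pi2\Vert X_t-X_\infty\Vert$ for large $t$.
\end{proof}

\section{Proofs of Lemma \ref{lemR} and Lemma \ref{lemD}}\label{proofs}

Both proofs use the following standard fact.
\begin{quote}
$(*)$ Let $Z\geqslant0$ be the sum of a continuous local martingale and a continuous adapted non-increasing process, with $Z_0$ deterministic. Then $\sup_{t\geqslant0}Z_t<\infty$ almost surely.
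\end{quote}
Indeed, optional stopping at the hitting time of a level $K>Z_0$, along a localizing sequence, gives $\mathbb{P}(\sup_tZ_t>K)\leqslant Z_0/K$.

\subsection{Proof of Lemma \ref{lemR}}

Integrating the identities of Lemma \ref{lemIto}, we get
$$S_t+\frac n4R_t^2=t+M_t+b[M]_t .$$
The process $\exp(-2bM_t-2b^2[M]_t)$ is a positive local martingale, so by $(*)$ it has bounded paths. In other words, $M_t+b[M]_t\geqslant-K$ for all $t$, with $K$ an almost surely finite random variable. Since $S_t\leqslant R_t$, we obtain $R_t+\frac n4R_t^2\geqslant t-K$, and the lemma follows.\ \rule{0.5em}{0.5em}

\subsection{Proof of Lemma \ref{lemD}}

The function $t\mapsto R_t$ is $1$-Lipschitz, so $A_t=t-R_t$ is continuous, adapted and non-decreasing. By (\ref{dS}),
$$dD_t=\Big(\frac n2S_t-bQ_t\Big)dt-dA_t-dM_t ,$$
and It\^o's formula gives
\begin{equation}\label{dE}
d\,e^{bD_t}=\frac b2\,e^{bD_t}\,(nS_t-bQ_t)\,dt-b\,e^{bD_t}\,(dA_t+dM_t).
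\end{equation}
We claim that
\begin{equation}\label{key}
e^{bD_t}(nS_t-bQ_t)\leqslant e^{n-1}\,t .
\end{equation}
If $S_t\leqslant0$, the left-hand side is non-positive. If $S_t>0$, then $Q_t=D_t(R_t+S_t)\geqslant D_tS_t$, so the left-hand side is at most $S_t\,e^{bD_t}(n-bD_t)$. Now (\ref{key}) follows from $S_t\leqslant t$ and $\max_{y\in\mathbb{R}}e^y(n-y)=e^{n-1}$.

Set $c=\frac b2e^{n-1}$ and
$$Z_t=\frac{e^{bD_t}}{(1+t)^3}+\frac{c}{1+t}.$$
By (\ref{dE}) and (\ref{key}), the differential of the finite variation part of $Z$ is at most
$$\Big(\frac{ct}{(1+t)^3}-\frac{c}{(1+t)^2}\Big)dt\leqslant0 .$$
Hence $(*)$ applies to $Z$, and $e^{bD_t}\leqslant(1+t)^3\sup_{s\geqslant 0}Z_s$ with an almost surely finite supremum. Taking logarithms ends the proof.\ \rule{0.5em}{0.5em}

\section{Conclusion}

At time $t$ the particle moves in the potential $x\mapsto-b\langle U_t,x\rangle$, and $bD_t$ is its height above the bottom of this well. Working with the height rather than the angle has two advantages. First, the evolution of the well can never raise the height, which is the meaning of the term $-dA_t$. Second, (\ref{key}) holds on the whole state space, including where the restoring force vanishes: at $U_t=0$, and at the point opposite to $U_t$. This is why no localization near the limit is needed, and why convergence and its rate come together.

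The proof relies on the kernel $\langle x,y\rangle$, for which the past acts through a single vector. It does not address the conjecture made in \cite{G} for interactions with several Fourier modes.

\appendix
\section{Optimality of the rate}

Write $\rho(t)=\sqrt{\log t/t}$ and $L=\limsup_{t\to\infty}\Vert X_t-X_\infty\Vert/\rho(t)$. By Theorem \ref{thmSphere}, $L$ is almost surely finite.

\begin{proposition}
For the solution of (\ref{system}), $L\geqslant\sqrt2/(2+6b)$ almost surely.
\end{proposition}

\begin{proof}
The $i$-th coordinate $N^i$ of the martingale $\int_0^tP(X_s)dB_s$ has quadratic variation $[N^i]_t=\int_0^t(1-(X_s^i)^2)ds$. By the Dambis--Dubins--Schwarz theorem \cite[Chapter V, Theorem 1.7]{RY}, $N^i_t=\beta^i([N^i]_t)$ for a real Brownian motion $\beta^i$, on a possibly enlarged probability space.

Let $u_k=\sqrt k$. The increments $\beta^i(u_{k+1})-\beta^i(u_k)$ are independent centred Gaussian variables, with variances $u_{k+1}-u_k\sim1/(2u_k)$. Independent standard Gaussian variables $\xi_k$ satisfy $\limsup_k\vert\xi_k\vert/\sqrt{2\log k}=1$ almost surely. Hence, almost surely, for every $i$,
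\begin{equation}\label{incr}
\limsup_{k\to\infty}\frac{\vert\beta^i(u_{k+1})-\beta^i(u_k)\vert}{\rho(u_k)}=\sqrt2 .
\end{equation}

Fix a path for which (\ref{incr}) and Theorem \ref{thmSphere} hold, and choose $i$ with $q:=1-(X_\infty^i)^2\geqslant\frac12$. The derivative of $[N^i]_t$ tends to $q$, so for large $k$ we can define $t_k$ by $[N^i]_{t_k}=u_k$. Then
$$t_k\sim\frac{u_k}{q},\qquad t_{k+1}-t_k\sim\frac1{2q^2t_k}\leqslant\frac2{t_k},\qquad\rho(t_k)\sim\sqrt q\,\rho(u_k)\leqslant\rho(u_k).$$
Since $P(X_t)X_t=0$ and $\int_1^t\rho(s)ds\sim2t\rho(t)$,
$$\Vert P(X_t)U_t\Vert\leqslant\int_0^t\Vert X_s-X_t\Vert\,ds\leqslant(3L+o(1))\,t\rho(t).$$
Integrating (\ref{system}) over $[t_k,t_{k+1}]$, we find
\begin{align*}
\vert N^i_{t_{k+1}}-N^i_{t_k}\vert&\leqslant\Vert X_{t_{k+1}}-X_{t_k}\Vert+\int_{t_k}^{t_{k+1}}\Big(b\Vert P(X_s)U_s\Vert+\frac n2\Big)ds\\
&\leqslant(2L+6bL+o(1))\,\rho(u_k).
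\end{align*}
Comparison with (\ref{incr}) gives $(2+6b)L\geqslant\sqrt2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} M. Bena\"im and C.-E. Gauthier, Self-repelling diffusions on a Riemannian manifold, \textit{Probab. Theory Related Fields} 169 (2017), 63--104.

\bibitem{BH} M. Bena\"im and M. W. Hirsch, Asymptotic pseudotrajectories and chain recurrent flows, with applications, \textit{J. Dynam. Differential Equations} 8 (1996), 141--176.

\bibitem{BLR} M. Bena\"im, M. Ledoux and O. Raimond, Self-interacting diffusions, \textit{Probab. Theory Related Fields} 122 (2002), 1--41.

\bibitem{CLJ} M. Cranston and Y. Le Jan, Self attracting diffusions: two case studies, \textit{Math. Ann.} 303 (1995), 87--93.

\bibitem{G} C.-E. Gauthier, Self attracting diffusions on a sphere and application to a periodic case, arXiv:1501.04827. Revised version in \textit{Electron. Commun. Probab.} 21 (2016), paper no. 53.

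\bibitem{HR} S. Herrmann and B. Roynette, Boundedness and convergence of some self-attracting diffusions, \textit{Math. Ann.} 325 (2003), 81--96.

\bibitem{HS} S. Herrmann and M. Scheutzow, Rate of convergence of some self-attracting diffusions, \textit{Stochastic Process. Appl.} 111 (2004), 41--55.

\bibitem{HoR} S. Holbach and O. Raimond, Convergence to the uniform distribution of moderately self-interacting diffusions on compact Riemannian manifolds, arXiv:2307.01538.

\bibitem{Hsu} E. P. Hsu, \textit{Stochastic Analysis on Manifolds}, American Mathematical Society, 2002.

\bibitem{R97} O. Raimond, Self-attracting diffusions: case of the constant interaction, \textit{Probab. Theory Related Fields} 107 (1997), 177--196.

\bibitem{R09} O. Raimond, Self-interacting diffusions: a simulated annealing version, \textit{Probab. Theory Related Fields} 144 (2009), 247--279.

\bibitem{RY} D. Revuz and M. Yor, \textit{Continuous Martingales and Brownian Motion}, third edition, Springer, 1999.

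\bibitem{RS} H. Robbins and D. Siegmund, A convergence theorem for non negative almost supermartingales and some applications, in \textit{Optimizing Methods in Statistics}, Academic Press, 1971, 233--257.

\bibitem{Xie} J.-S. Xie, Bounding the solutions to some SDEs via ergodic theory, arXiv:1407.2728.

\end{thebibliography}

\end{document}
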